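\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hI}{\mathring{I}}
\newcommand{\hLp}{\mathring{\mathcal L}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Tc}{\mathcal T}
\newcommand{\bu}{\mathbf u}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ress}{r_{\mathrm{ess}}}

\begin{document}

\title[Limiting distributions for open intermittent maps]{Limiting distributions and exact escape asymptotics for open intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

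\begin{abstract}
We study Manneville--Pomeau maps with a hole, taking as reference measures the conformal measures of the potentials $-t\log|Df|$. The hole is any finite union of intervals bounded away from the neutral fixed point, with no Markov, size or transitivity assumption. Let $t^H$ be the parameter at which the pressure of the survivor set first vanishes. For $t^H<t<1$ we prove that the distributions conditioned on survival converge, without averaging, to an explicit absolutely continuous conditionally invariant measure, and we find the exact asymptotics of the surviving mass. For irreducible holes we also prove convergence for $t\le t^H$, including the null recurrent cases at $t=t^H$. For a general hole with $t^H>0$, convergence for $t\le t^H$ holds along the residue classes of a finite period, and an example shows that the period cannot be removed. This completes the description of limiting distributions begun by Demers and Todd.
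\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

An open system is obtained from a map by discarding each orbit when it first enters a set $H$, the hole. Given an initial distribution, one asks how much mass is left at time $n$, and whether this mass, once renormalized, approaches a limit. For expanding maps these questions go back to \cite{PY}. A limit with a density is an absolutely continuous conditionally invariant measure (accim). Since accims typically exist in uncountable numbers \cite{DY}, it is convergence which distinguishes one of them. The usual way to prove convergence is to find a spectral gap, as in \cite{LM,BDM}.

A neutral fixed point can destroy the gap. For Manneville--Pomeau maps with Markov holes, Demers and Fernandez \cite{DF} showed that Lebesgue measure escapes polynomially and that the conditioned distributions tend to the point mass at the fixed point. Demers and Todd \cite{DT} placed Lebesgue measure $m_1$ in the family $m_t$, $t\in[0,1]$, of conformal measures for $-t\log|Df|$. For Markov holes satisfying a transitivity condition, called non-swallowing, they found a threshold $t^H<1$ below which there is a spectral gap \cite[Theorem 1.7]{DT}. For $t\in[t^H,1)$ they found the exponential escape rate, and showed that limit points of the conditioned distributions are absolutely continuous and that limit points of certain weighted averages are accims \cite[Theorem 1.11]{DT}. This leaves open whether the conditioned distributions converge.

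The later work closest to ours concerns $t=1$. Duvall \cite{Du} obtains survival asymptotics and the conditional law of the number of returns under regularity hypotheses on the induced hole. Wang and Su \cite{WS}, building on open renewal operators due to Bunimovich and Su, prove conditional limit theorems for large non-Markov holes. To our knowledge, convergence for $t\in[t^H,1)$ has not been proved even for Markov holes. It does not follow from general principles: in the analogous transient regime for Markov chains, the limit can depend on the starting state \cite{FM}.

Here we answer the question for every finite union of intervals bounded away from the fixed point, and for every order of tangency $\gamma>0$.
\begin{itemize}
\item When $t\in(t^H,1)$, the conditioned distributions converge for every hole. The surviving mass is asymptotic to $Cn^{-t(1+1/\gamma)}e^{-np(t)}$, where $p(t)$ is the pressure (Theorem~\ref{thm:trans}).
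\item When $t\in[0,t^H]$ and the hole is irreducible, they converge as well. At $t=t^H$ there are three possible laws for the surviving mass (Theorem~\ref{thm:irr}).
\item When $t\in[0,t^H]$ and the hole is arbitrary with $t^H>0$, they converge along residue classes (Theorem~\ref{thm:all}). There is a hole for which the full sequence diverges at every such $t$ (Proposition~\ref{prop:ex}).
\end{itemize}
The one case with $t\in[0,1]$ that we do not treat is $t=t^H=0$, where the survivor set has zero entropy.

We use operator renewal theory \cite{S2,MT,G} on functions of bounded variation. The Markov structure is replaced by a finiteness property valid for all holes: the forward orbit of an interval under the open map is filled out in finitely many steps. This lets us separate the part of the system which communicates with the neutral fixed point from uniformly expanding parts which feed it or are fed by it.

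The rest of this section gives definitions and precise statements. Section~\ref{sec:basic} collects facts on pressure and spectra, and Section~\ref{sec:ren} contains the renewal theory. Theorems~\ref{thm:trans} and~\ref{thm:irr} are proved in Sections~\ref{sec:trans} and~\ref{sec:irr}. Section~\ref{sec:all} treats general holes for $t\le t^H$.

\subsection{Class of maps}

Let $I=[0,1)$, $Y=[1/2,1)$, $\gamma>0$ and
\[
f(x)=\begin{cases}x(1+2^\gamma x^\gamma),&x\in[0,1/2),\\ 2x-1,&x\in Y.\end{cases}
\]
The inverse branches $\xi_0:I\to[0,1/2)$ and $\xi_1:I\to Y$ are increasing and concave, with $\xi_0'\le1$ and $\xi_1'=1/2$. The \emph{free energy} of an invariant probability measure $\mu$ is $h_\mu(f)-t\int\log Df\,d\mu$, and $p(t)$ is its supremum.

We recall that $p(t)>0$ for $t<1$ and $p(1)=0$. For $t\in[0,1]$ there is a non-atomic, fully supported probability measure $m_t$ with
\[
\int\sum_{i=0,1}(\xi_i')^t\,\psi\circ\xi_i\,dm_t=e^{p(t)}\int\psi\,dm_t ,
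\]
and $m_1$ is Lebesgue measure; see \cite{S1} and \cite[Chapter 8]{MU}. Throughout, $t\in[0,1]$ and
\[
\beta=t(1+1/\gamma).
\]

\subsection{Introduction of holes}

A set is \emph{elementary} if it is a finite union of intervals $[a,b)\subset I$. A \emph{hole} is a nonempty elementary set $H$ with $0\notin H$. The convention on endpoints does not affect $m_t$-measures. Put $\hI^n=\bigcap_{i=0}^nf^{-i}(H^c)$. The \emph{survivor set} is $\bigcap_n\hI^n$.

Let $p^H(t)$ be the supremum of the free energy over ergodic measures with $\mu(H)=0$. It is continuous and nonincreasing, and it is nonnegative because of $\delta_0$. Set
\[
t^H=\min\{t\ge0:p^H(t)=0\},\qquad \rho=e^{p^H(t)},\qquad \lambda_t=e^{p^H(t)-p(t)} .
\]

We say that $x$ \emph{leads to} $y$ if $f^nx=y$ for some $n\ge0$ and $x,\dots,f^{n-1}x\notin H$. Let $\Oc(E)$ be the set of points to which points of $E$ lead. A set $W$ is \emph{forward invariant} if $f(W\setminus H)\subset W$. Define
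\[
D=\{x: x\text{ leads to }0\},\qquad V=\Oc([0,\delta)),\qquad U=I\setminus V,
\]
where $0<\delta\le1/2$ and $[0,\delta)\cap H=\emptyset$. The set $V$ does not depend on $\delta$. For $y\in D$, let $n(y)$ be the least $n\ge0$ with $f^ny=0$.

Call $H$ \emph{homoclinic} if $1/2\in V\setminus H$, that is, if some orbit homoclinic to $0$ survives. Call $H$ \emph{irreducible} if it is homoclinic and, for each forward invariant elementary set $W$, at least one of $H\cup W$ and $H\cup W^c$ has an at most countable survivor set.

The non-swallowing Markov holes of \cite{DT} are irreducible. For them, transitivity and the Markov property show that $Y\setminus H$ lies in $V$, and in any forward invariant elementary set containing uncountably many survivors.

Every hole $[a,1)$ with $1/2<a<1$, Markov or not, is also irreducible. Indeed $V=I$, and replacing a tail of the itinerary of a survivor by zeros gives a point of $D$. So a forward invariant elementary set with a survivor in its interior contains $0$, and hence equals $I$.

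\subsection{Transfer operator}

For any elementary set $G$, possibly containing $0$, let
\[
L_G\psi=\sum_{i=0,1}(\xi_i')^t\,(1_{G^c}\psi)\circ\xi_i .
\]
Write $L=L_H=A+B$, where $A$ is the term $i=0$ and $B$ is the term $i=1$. The operator studied in \cite{DT} is $\hLp_t=e^{-p(t)}1_{H^c}L$. It satisfies
\[
\hLp_t^n=e^{-np(t)}1_{H^c}L^n,\qquad \int\hLp_t^n\psi\,dm_t=\int_{\hI^n}\psi\,dm_t .
\]

Let $BV$ be the space of right-continuous functions of bounded variation on $I$, with norm $\bigvee\psi+|\psi|_\infty$. Let $\Cc$ be its closure in the supremum norm; this space contains all functions continuous on $[0,1]$. We write $BV(E)$ and $\Cc(E)$ for the subspaces of functions vanishing off $E$. A function $\psi\in\Cc$ is \emph{admissible} if $\psi\ge0$ and $\psi$ is positive at some point of $D$, for instance at $0$.

Our limits may be unbounded at $0$. We therefore use the Banach space $\Xc$ of right-continuous functions on $(0,1)$ with
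\[
\|\psi\|_{\Xc}=\sup_{0<x<1}x^{2+\gamma}|\psi(x)|<\infty .
\]
The operator $L$ is bounded on $\Xc$. For $t<1$, $\Xc$ embeds continuously in $L^1(m_t)$, since $m_t(\xi_0^kI)\le e^{-kp(t)}$ while $\xi_0^kI$ has length of order $k^{-1/\gamma}$. We denote the $L^1(m_t)$ norm by $|\cdot|_1$.

Suppose that $t<1$, $a_{n+1}/a_n\to1$, $\psi\ge0$, and $a_n^{-1}\rho^{-n}L^n\psi\to\ell(\psi)h$ in $\Xc$ with $\ell(\psi)>0$ and $h\ne0$. Then $Lh=\rho h$, so $|1_{H^c}h|_1>0$. With $g=1_{H^c}h/|1_{H^c}h|_1$ we obtain
\begin{equation}\label{eq:yaglom}
\begin{gathered}
\int_{\hI^n}\psi\,dm_t\sim\ell(\psi)\,|1_{H^c}h|_1\,a_n\lambda_t^n,\qquad \hLp_tg=\lambda_tg,\\
\frac{\hLp_t^n\psi}{|\hLp_t^n\psi|_1}\longrightarrow g\quad\text{in $\Xc$ and in $L^1(m_t)$.}
\end{gathered}
\end{equation}
Thus $gm_t$ is an accim and is the limiting distribution.

\subsection{Main results}

The first theorem needs no assumption on the hole. The limit $w=\lim_nn^\beta A^n1$ used in its statement exists by Lemma~\ref{lem:neutral}.

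\begin{theorem}[The case $t>t^H$]\label{thm:trans}
Let $H$ be any hole. Then $t^H<1$. For $t\in(t^H,1]$ and $\psi\in\Cc$, the series
\begin{equation}\label{eq:explicit}
\ell(\psi)=\sum_{y\in D}\frac{\psi(y)}{(Df^{n(y)}(y))^t},\qquad h=w+\sum_{k\ge0}L^kBw
\end{equation}
converge, the second pointwise on $(0,1)$, and
\[
n^\beta L^n\psi\longrightarrow\ell(\psi)h\quad\text{in }\Xc .
\]
Moreover $h(x)\asymp x^{-t(1+\gamma)}$ as $x\to0$. For admissible $\psi$ the following hold.
\begin{enumerate}
\item If $t<1$, then \eqref{eq:yaglom} holds with $a_n=n^{-\beta}$ and $\lambda_t=e^{-p(t)}$.
\item If $t=1$, then $\int_{\hI^n}\psi\,dm_1\sim\frac12(\gamma n)^{-1/\gamma}\ell(\psi)$, and the conditioned distributions converge weakly to $\delta_0$.
\end{enumerate}
\end{theorem}

Part (2) overlaps with \cite{DF,Du,WS} and is included to complete the picture. Next we turn to the threshold and the parameters below it.

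\begin{theorem}[The case $t\le t^H$, irreducible holes]\label{thm:irr}
Let $H$ be irreducible. Then $t^H>\gamma/(1+\gamma)$. For each $t\in[0,t^H]$ there are a nonzero $h\ge0$ in $\Xc$ and a positive functional $\ell$ on $\Cc$, strictly positive on admissible functions, such that
\[
a_n^{-1}\rho^{-n}L^n\psi\longrightarrow\ell(\psi)h\quad\text{in $\Xc$ for all }\psi\in\Cc .
\]
In particular \eqref{eq:yaglom} holds for all admissible $\psi$. The sequence $a_n$ is as follows.
\begin{enumerate}
\item If $t<t^H$, then $a_n=1$, and $L$ has a spectral gap on $BV$.
\item If $t=t^H$, then
\begin{equation}\label{eq:an}
a_n=\begin{cases}1,&\beta>2,\\ 1/\log n,&\beta=2,\\ n^{\beta-2},&1<\beta<2.\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

Part (1) is in the spirit of the classical theory of contracting potentials \cite{HK,LM}; the main point is (2). Without irreducibility, several components can have the same pressure, and some of them can be periodic. The next result says that nothing worse happens. Related phenomena for absorbed Markov chains are studied in \cite{CV1,CV2}.

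\begin{theorem}[The case $t\le t^H$, arbitrary holes]\label{thm:all}
Let $H$ be any hole with $t^H>0$, let $t\in[0,t^H]$, and let $\psi\in BV$ satisfy $\inf\psi>0$. There are $d\ge1$, $\kappa\in\mathbb R$, $j\in\{-1,0,1\}$, constants $C_r>0$ and probability densities $g_r$ $(0\le r<d)$ such that, as $n\to\infty$ with $n\equiv r \pmod d$,
\[
\int_{\hI^n}\psi\,dm_t\sim C_r\,n^\kappa(\log n)^j\lambda_t^n,\qquad
\frac{\hLp_t^n\psi}{|\hLp_t^n\psi|_1}\longrightarrow g_r\quad\text{in $\Xc$ and in }L^1(m_t).
\]
After normalization, $\sum_rC_rg_r$ is the density of an accim with eigenvalue $\lambda_t$.
\end{theorem}

The range of $t$ in Theorem~\ref{thm:trans}(1) cannot be enlarged.

\begin{proposition}\label{prop:ex}
For each $\gamma>0$ there is a hole $H$, a finite union of cylinders, such that $t^H>0$ and $\hLp_t^n1/|\hLp_t^n1|_1$ fails to converge in $L^1(m_t)$ for every $t\in[0,t^H]$.
\end{proposition}

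\begin{remark}
Let $t\in(t^H,1)$. By Theorem~\ref{thm:trans}, the law $m_t(\,\cdot\mid\hI^n)$ of the initial point converges weakly to the purely atomic measure $\ell/\ell(1)$. Also, the $L^1$ errors in \eqref{eq:yaglom} are not summable, so convergence is never exponential. Otherwise the ratios of consecutive surviving masses would approach $\lambda_t$ summably, which the factor $n^{-\beta}$ excludes.\footnote{Section 5 of the arXiv version of \cite{DT} displays a lower bound of order $n^{1-\beta}e^{-np(t)}$ for $m_t(\hI^n)$. The sum from which it is derived has order $n^{-\beta}e^{-np(t)}$, in agreement with Theorem~\ref{thm:trans}. This still makes the normalizing sums used there diverge.}
\end{remark}

\section{Basic pressure and spectral results}\label{sec:basic}

The letters $C,c$ denote positive constants which may change from line to line. We write $r(\cdot)$ and $\ress(\cdot)$ for the spectral radius and the essential spectral radius, always on spaces of functions of bounded variation.

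\subsection{The neutral branch and the renewal equation}

The following estimates are standard.

\begin{lemma}\label{lem:neutral}
For $x\in(0,1]$ we have $\xi_0^nx\sim\frac12(\gamma n)^{-1/\gamma}$, and $(\xi_0^n)'\asymp n^{-1-1/\gamma}$ on $Y$. There is $w\in\Xc$ such that, for $\psi\in\Cc$,
\[
|A^n\psi(x)|\le C(n+1)^{-\beta}x^{-t(1+\gamma)}|\psi|_\infty,\qquad n^\beta A^n\psi\to\psi(0)w\ \text{ in }\Xc .
\]
We have $w(x)\asymp x^{-t(1+\gamma)}$ on the set where $\xi_0^kx\notin H$ for all $k\ge1$, and $w=0$ elsewhere.
\end{lemma}

\begin{proof}
Put $x_n=\xi_0^nx$. The differences $x_n^{-\gamma}-x_{n-1}^{-\gamma}$ lie between two positive constants and equal $2^\gamma\gamma+O(x_n^\gamma)$. So $x_n\le C(n+1)^{-1/\gamma}$, and the asymptotic formula for $x_n$ holds uniformly for $x\ge\ve$.

On the left branch, $Df(y)(y/f(y))^{1+\gamma}=1+O(y^{2\gamma})$. Hence $(\xi_0^n)'(x)$ equals $(x_n/x)^{1+\gamma}$ times a product which converges uniformly on $(0,1]$ and is bounded away from $0$ and $\infty$. Now use
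\[
A^n\psi(x)=(\xi_0^n)'(x)^t\,\psi(x_n)\prod_{k=1}^n1_{H^c}(x_k).
\]
The last product is independent of $n$ for large $n$. This gives the bound, and uniform convergence on each $[\ve,1)$. Convergence in $\Xc$ follows since $2+\gamma>t(1+\gamma)$.
\end{proof}

On functions supported in $Y$, define
\[
R_n=1_YA^{n-1}B,\qquad R(z)=\sum_{n\ge1}z^nR_n,\qquad T_n=\sum_{k\ge1}\ \sum_{n_1+\dots+n_k=n}R_{n_k}\cdots R_{n_1},
\]
with $T_0=\Id$. We write $R_G(z)$ when a hole $G$ is used in place of $H$. Let $u_n=1_YL^n\psi$. Expanding $(A+B)^n$ gives
\begin{equation}\label{eq:renewal}
u_n=\sum_{j=0}^nT_{n-j}(1_YA^j\psi),\qquad L^n\psi=A^n\psi+\sum_{j=0}^{n-1}A^{n-1-j}Bu_j .
\end{equation}
In particular $T_n\psi=1_YL^n\psi$ for $\psi\in\Cc(Y)$.

\subsection{Spectral radii and pressure}

For a binary word $\bu=i_1\dots i_n$ let $\xi_\bu=\xi_{i_1}\circ\dots\circ\xi_{i_n}$ and
\[
q_\bu=(\xi_\bu')^t\prod_{j=0}^{n-1}1_{G^c}\circ f^j\circ\xi_\bu .
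\]
If $M=L_G$ or $M=R_G(1)$, then $M^k\psi=\sum_\bu q_\bu\,\psi\circ\xi_\bu$. In the first case $\bu$ runs over words of length $k$. In the second it runs over concatenations of $k$ blocks $10^{n-1}$, and $q_\bu$ is restricted to $Y$. In both cases put $Z_k=\sum_\bu|q_\bu|_\infty$. This sequence is submultiplicative. We consider $R_G(z)$ only when $|z|\le1$ and $Z_1<\infty$; the latter holds if $\beta>1$.

The next lemma is a version of the estimates of \cite{HK,BK}.

\begin{lemma}\label{lem:BV}
In both cases $r(M)=\lim Z_k^{1/k}=\lim|M^k1|_\infty^{1/k}$. Moreover:
\begin{enumerate}
\item[(a)] $\ress(L_G)\le1$, with strict inequality if $0\in G$ and $t>0$;
\item[(b)] $\|R_n\|_{BV}\le Cn^{-\beta}$ and $\ress(R_G(z))\le2^{-t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\xi_\bu'$ is nonincreasing. In the first case, $q_\bu$ can jump only at one of the first $k$ iterates of a point of $\partial G$. In the second, it can jump only at one of the first $k$ subsequent visits to $Y$ of such a point. So there is one partition into at most $Ck$ intervals $[a,b)$ on each of which every $q_\bu$ is nonincreasing. Evaluating at the left endpoints gives
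\[
\|q_\bu\|_{BV}\le Ck|q_\bu|_\infty,\qquad Z_k\le Ck|M^k1|_\infty,\qquad\|M^k\|_{BV}\le CkZ_k .
\]
This proves the formula for $r(M)$ and, with $k=1$, the bound on $R_n$.

Choose a point $x_\bu$ in the image of each branch. The operator $\psi\mapsto\sum\psi(x_\bu)q_\bu$ is compact. As these images are disjoint intervals, it differs from $M^k$ by an operator of norm at most $Ck\sup_\bu|q_\bu|_\infty$. The same is true with factors $z^{|\bu|}$ inserted. The bounds on $\ress$ follow, since $\inf_{G^c}Df>1$ when $0\in G$.
\end{proof}

In particular $r(L_G)$ is nonincreasing in $G$. If $W$ is elementary and $f(W\setminus G)\subset W$, then $L_G$ is block triangular on $BV(W)\oplus BV(W^c)$. The two diagonal blocks have the same nonzero spectra, with multiplicities, as $L_{G\cup W^c}$ and $L_{G\cup W}$ respectively. We use this often.

By Lemma~\ref{lem:BV}, $L_G$ is quasi-compact under the condition
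\begin{equation}\label{eq:Q}
r(L_G)>1,\qquad\text{or}\qquad r(L_G)=1,\ \ 0\in G\ \text{ and }\ t>0 .
\end{equation}

\begin{lemma}\label{lem:pressure}
Let $G$ be elementary. Every invariant measure with $\mu(G)=0$ has free energy at most $\log r(L_G)$. Under \eqref{eq:Q}, equality is attained by an ergodic such measure of positive entropy. Consequently:
\begin{enumerate}
\item[(a)] $r(L)=\rho$;
\item[(b)] if $t>t^H$, $G\supset H$ and $0\in G$, then $r(L_G)<1$;
\item[(c)] if the survivor set of $G$ is at most countable, then $r(L_G)\le1$, with strict inequality if $0\in G$ and $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, apply the inequality $\sum p_i(b_i-\log p_i)\le\log\sum e^{b_i}$ to the cylinders of length $k$ and positive measure, with $e^{b_i}=|q_\bu|_\infty$. Then divide by $k$ and let $k\to\infty$.

For the second, work on $\{0,1\}^{\mathbb N}$, where $\log Df$ lifts to a continuous function. For each word of length $k$ choose $x$ maximizing $q_\bu$, and give the itinerary of $\xi_\bu x$ mass $|q_\bu|_\infty/Z_k$. Average this measure over the iterates $0,\dots,k-1$ of the shift and take a weak limit point. Misiurewicz's argument \cite[proof of Theorem 9.10]{Wa} shows that the limit is invariant, with free energy at least $\lim k^{-1}\log Z_k=\log r(L_G)$. It gives no mass to the lift of the interior of $G$ in $[0,1]$.

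Some ergodic component has the same two properties. By \eqref{eq:Q} its entropy cannot vanish. It is therefore non-atomic, and projects to the required measure.

Statements (a) and (c) follow at once, using $\delta_0$ in (a). In (b) we have $r(L_G)\le\rho=1$. Equality would give a measure with positive entropy and zero free energy at $t$, hence positive free energy at $t^H$. This is impossible.
\end{proof}

If $H$ is homoclinic, then the first point in $Y$ of a surviving homoclinic orbit is a point
\begin{equation}\label{eq:xstar}
x_*\in Y\cap V\cap D\quad\text{with}\quad\xi_0^kx_*\notin H\ \text{ for all }k\ge1 .
\end{equation}

\begin{lemma}\label{lem:tH}
Let $H$ be a hole.
\begin{enumerate}
\item[(a)] If $\beta>1$ and $r(R_H(1))<1$, then $t>t^H$.
\item[(b)] $t^H<1$.
\item[(c)] If $H$ is homoclinic, then $t^H>\gamma/(1+\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $Z_k<1$ for some $k$. By dominated convergence this persists at some parameter $s<t$. At that parameter $\sum_n|T_n1|_\infty<\infty$, so $|L^n1|_\infty=O(n)$ by \eqref{eq:renewal}. Thus $p^H(s)=0$.

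(b) Take $t=1$. The first return map to $Y$ is full-branched with bounded distortion \cite{Y}. Choose a word $\bu$ whose cylinder lies in $H$, and suppose $1\bu$ consists of $m$ blocks. A word of $km$ blocks has zero weight if one of its $k$ consecutive groups of $m$ blocks equals $1\bu$. By bounded distortion, the total length of the remaining induced cylinders decays exponentially in $k$, and so does $Z_{km}$. Now apply (a).

(c) Take $\beta=1$. Write $x_*=\xi_\bu(1/2)$, where $\bu$ is empty or starts with $1$, and let $N=[1/2,1/2+\ve)$. For small $\ve$ and all $n\ge n_0$, the branch $\xi_1\xi_0^n\xi_\bu$ maps $N$ into itself and has weight at least $c/n$ on $N$. Distinct sequences of the words $10^n\bu$ have distinct concatenations. Choose $z\in(0,1)$ with $\sum_{n\ge n_0}cn^{-1}z^{n+1+|\bu|}>1$. Then $\sum_nz^nL^n1(1/2)=\infty$, so $\rho>1$ and $t<t^H$.
\end{proof}

\subsection{Forward orbits of intervals}

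The first step in the next proof is an expansion argument of the kind used for closed systems in \cite{LY}.

We use the split interval $\hat I$. It consists of $0^+$, $1^-$ and two copies $x^-<x^+$ of each $x\in(0,1)$, and it is compact in the order topology. Identify $x$ with $x^+$. An elementary set $E$ then corresponds to a clopen set $\hat E$. The maps $f,\xi_0,\xi_1$ and all functions in $\Cc$ extend continuously to $\hat I$.

\begin{lemma}\label{lem:cover}
Let $E$ and $G$ be elementary. Put $E_0=E$ and $E_{n+1}=E\cup f(E_n\setminus G)$. Then the increasing sequence $(E_n)$ is eventually constant.
\end{lemma}

\begin{proof}
\emph{Step 1: the open set $O=\bigcup_n\operatorname{int}E_n\subset\mathbb R$ has finitely many components.}
Let $\Gamma=\partial G\cup\{1/2\}$. Only finitely many components of $O\setminus\Gamma$ have an endpoint in $\Gamma$. Let $\eta>0$ be a lower bound for their lengths and for the lengths of the components of $E$. We show that each component $O'$ of $O$ has length at least $\eta$, by induction on the least $n$ for which $O'$ meets $\operatorname{int}E_n$.

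The case $n=0$ is clear. If $n\ge1$, then $O'$ contains $f(y)$ for some $y\in(\operatorname{int}E_{n-1})\setminus(G\cup\Gamma)$. Let $J$ be the component of $O\setminus\Gamma$ containing $y$. Either $J$ has an endpoint in $\Gamma$, or it is a component of $O$ covered by the induction hypothesis. So $|J|\ge\eta$. As $J\cap G=\emptyset$, the interval $f(J)$ lies in $O'$, and $|O'|\ge\eta$.

\emph{Step 2: the open set $\Omega=\bigcup_n\hat E_n$ is closed.}
By Step 1, $S=\overline\Omega\setminus\Omega$ is finite. For $s\in S$, each point $\xi_i(s)$ lies either in $S$ or outside the closed set $\overline\Omega\setminus\hat G$. Let $N$ be the union of the one-sided neighborhoods of length $\ve$ of the points of $S$. For small $\ve$ we have $N\cap\hat E=\emptyset$. Also, since $\xi_i'\le1$, every preimage in $\overline\Omega\setminus\hat G$ of a point of $N$ lies in $N$. By induction $N\cap\hat E_n=\emptyset$ for all $n$. Since $S\subset\overline\Omega$, this forces $S=\emptyset$.

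Thus $\Omega$ is compact, and so equals some $\hat E_n$.
\end{proof}

So $\Oc(E)$ is elementary whenever $E$ is. In particular $V$ is elementary. If $\vf$ is admissible, some $L^n\vf$ is positive at $0$, and hence bounded below near $0$. Lemma~\ref{lem:cover} then gives $N$ and $c>0$ with
\begin{equation}\label{eq:spread}
\sum_{n\le N}L^n\vf\ge c\,1_V .
\end{equation}

\subsection{The peripheral spectrum}

\begin{lemma}\label{lem:positive}
Let $E$ be elementary and let $M$ be a positive operator on $BV(E)$ with $\ress(M)<r(M)=1$. Then $M$ has a nonzero fixed vector $h\ge0$. For any such $h$ there is an elementary set $E'$ such that $\inf_{E'}h>0$ and $|M^n1_{E'}|_\infty\not\to0$.
\end{lemma}

\begin{proof}
For $|z|>1$ we have $|(z-M)^{-1}\vf|\le(|z|-M)^{-1}|\vf|$. The resolvent has a pole on the unit circle, so it has one at $1$. The leading Laurent coefficient there is a nonzero positive operator whose range is fixed by $M$. This gives $h$.

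By the coarea formula, $\|\min(h,\ve)\|_{BV}\to0$ as $\ve\to0$. So for small $\ve$ the spectral projector at $1$ does not annihilate $h_\ve=(h-\ve)_+$, and $(z-M)^{-1}h_\ve$ has a pole at $1$. This excludes $|M^nh_\ve|_\infty\to0$. As $h$ is a uniform limit of step functions, there is an elementary set with $\{h>\ve\}\subset E'\subset\{h>\ve/2\}$. Finally $h_\ve\le C1_{E'}$.
\end{proof}

\begin{lemma}\label{lem:periodic}
Assume \eqref{eq:Q} and put $M=L_G/r(L_G)$. The eigenvalues of $M$ of modulus one are roots of unity. Hence there are $d\ge1$, $m\ge0$ and $\sigma<1$ such that, for all $\vf\in BV$,
\begin{equation}\label{eq:quasi}
M^n\vf=\sum_{i=0}^mn^i\vf_{i,n}+O(\sigma^n)\quad\text{in }BV,\qquad\text{where }\vf_{i,n+d}=\vf_{i,n}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the total algebraic multiplicity of these eigenvalues. Take $h$ and $E'$ from Lemma~\ref{lem:positive}. Let $W$ be the final set in Lemma~\ref{lem:cover}, started from $E'$. Then $\inf_Wh>0$, and the block of $M$ on $BV(W)$ has spectral radius one. The other block has smaller multiplicity on the unit circle. If that multiplicity is nonzero, the induction hypothesis applies to $G\cup W$.

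It remains to consider an eigenvalue $\zeta$, $|\zeta|=1$, on $BV(W)$. There $M$ is conjugate to $P\chi=M(h\chi)/h$, and $P1_W\le1_W$. Normalize an eigenfunction $\chi$ of $P$ so that $|\chi|\le1$ and $\chi(x)=1$ for some $x\in\hat W$. Then $\zeta^n=P^n\chi(x)$ is a combination of values of $\chi$ with nonnegative weights of total at most one. So the total is one, and every value with positive weight equals $\zeta^n$. Therefore $P^n(\chi^j)(x)=\zeta^{jn}$ for all $j,n\ge1$, and each $\zeta^j$ is a singularity of the resolvent of $P$. There are only finitely many of these on the unit circle, so $\zeta$ is a root of unity.

Formula \eqref{eq:quasi} now follows from the Jordan decomposition.
\end{proof}

\section{Abstract results for renewal sequences}\label{sec:ren}

\subsection{Convolutions}

A \emph{scale} is a sequence $a_n=(n+2)^\kappa(\log(n+2))^j$ with $j\in\{-1,0,1\}$, where $j=0$ if $\kappa<0$. We call $\kappa=\kappa(a)$ its index, and we do not distinguish it from $n^\kappa(\log n)^j$.

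In a Banach space, we write $y_n\approx a_ng_n$ if $(g_n)_{n\in\mathbb Z}$ is periodic and $y_n/a_n-g_n\to0$. For bounded operators between Banach spaces, $X_n\approx b_n\Xi_n$ has the same meaning with strong convergence. It implies $\|X_n\|\le Cb_n$. A sequence is \emph{exponentially small} if its norm is $O(\sigma^n)$ for some $\sigma<1$.

\begin{lemma}\label{lem:conv}
Let $X_n\approx b_n\Xi_n$ and $y_n\approx a_ng_n$, with common period $d$. Put
\[
z_n=\sum_{i+j=n}X_iy_j,\qquad G_n'=\sum_{i\ge0}X_ig_{n-i},\qquad G''_n=\sum_{j\ge0}\Xi_{n-j}y_j,
\]
whenever the series converge.
\begin{enumerate}
\item[(a)] If $a=b$ is summable, then $z_n\approx a_n(G_n'+G_n'')$.
\item[(b)] If $X_n$ is exponentially small or $\kappa(b)<-1<\kappa(a)$, then $z_n\approx a_nG_n'$. If $y_n$ is exponentially small or $\kappa(a)<-1<\kappa(b)$, then $z_n\approx b_nG_n''$.
\item[(c)] Suppose that neither scale is summable, and that one of them is $n^m$ with $m\ge0$. Then $z_n\approx c_n\,C\sum_{r=0}^{d-1}\Xi_{n-r}g_r$ for some scale $c_n$ and some $C>0$.
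\end{enumerate}
\end{lemma}

\begin{proof}
If $\sum\|X_i\|<\infty$, the terms with $i\le n/2$ sum to $a_n(G_n'+o(1))$ by dominated convergence. If $\sum\|y_j\|<\infty$, the other terms sum to $b_n(G_n''+o(1))$. This gives (a). In the first part of (b), the terms with $i>n/2$ have a sum which is exponentially small or $O(nb_na_n)$, hence $o(a_n)$. The second part is symmetric.

For (c), let $n^\kappa(\log n)^j$ be the other scale. The convolution $(a*b)_n$ is asymptotic to a positive multiple of $n^{m+\kappa+1}(\log n)^j$ if $\kappa>-1$, and of $n^m\log n$ if $\kappa=-1$. Consider the probability weights $b_ia_{n-i}/(a*b)_n$. For fixed $K$, the mass of $\{\min(i,n-i)\le K\}$ tends to zero. Outside this set, ratios of consecutive weights are close to one when $K$ is large. So the weights equidistribute modulo $d$. Finally, $X_iy_k/(b_ia_k)-\Xi_ig_k$ is bounded, and tends to zero as $\min(i,k)\to\infty$.
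\end{proof}

\subsection{The recurrent case}

Results of the following type are due to Sarig \cite{S2} in the case of finite mean, and to Melbourne and Terhesiu \cite{MT} and Gou\"ezel \cite{G} in the case of infinite mean. In particular, the use of a pointwise bound on $\|R_n\|$ to reach all $\beta\in(1,2)$ in the operator setting comes from \cite{G}. We give a proof, by localization as in Wiener's lemma, which covers the three cases together.

\begin{proposition}\label{prop:renewal}
Let $R_n$ be operators on a complex Banach space with $\|R_n\|\le Cn^{-\beta}$, where $\beta>1$. Assume that:
\begin{enumerate}
\item[(R1)] $\Id-R(z)$ is invertible for $|z|\le1$, $z\ne1$;
\item[(R2)] $1$ is an isolated, algebraically simple eigenvalue of $R(1)$, with projector $P$;
\item[(R3)] $PR_nP=r_nP$, where $r_n\ge0$ and $n^\beta r_n\to c_0>0$.
\end{enumerate}
Then $T_n/a_n$ converges in norm to a positive multiple of $P$, with $a_n$ as in \eqref{eq:an}.
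\end{proposition}

\begin{proof}
Let $\alpha=\min(1,\beta-1)$. For $0<s\le1$, let $\omega(s)$ be $s$, $s\log(e/s)$ or $s^\alpha$ according as $\beta>2$, $\beta=2$ or $\beta<2$. Put $\omega(s)=1$ for $s>1$. Then $\omega$ is nondecreasing, and
\[
\sum_jj^{-\beta}\min(1,js)\asymp\omega(s),\qquad a_n\sim\frac1{n\omega(1/n)} .
\]

\emph{Step 1: the singularity.}
Let $u\to0$ with $\operatorname{Re}u\ge0$. Then $\|R(e^{-u})-R(1)\|\le C\omega(|u|)$. The eigenvalue $\Lambda(u)$ of $R(e^{-u})$ near $1$ therefore satisfies
\[
1-\Lambda(u)=\sum_jr_j(1-e^{-ju})+O(\omega(|u|)^2)=(c_1+o(1))\,\omega(|u|)\,(u/|u|)^\alpha,
\]
with $c_1>0$. For $\beta>2$, the last equality is dominated convergence. For $\beta=2$, split the sum at $j=1/|u|$. For $\beta<2$, compare it with $c_0\int_0^\infty(1-e^{-xu})x^{-\beta}dx=c_0\alpha^{-1}\Gamma(1-\alpha)u^\alpha$. It follows that
\begin{equation}\label{eq:sing}
(\Id-R(e^{-u}))^{-1}=\frac{(u/|u|)^{-\alpha}}{c_1\omega(|u|)}\,(P+o(1)).
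\end{equation}

For given $n$, put $S(\theta)=R(e^{-1/n+i\theta})$ and $\Tc=(\Id-S)^{-1}$. Then $T_n=e\,\widehat\Tc(n)$, where the hat denotes a Fourier coefficient. By \eqref{eq:sing} and (R1), $\|\Tc(\theta)\|\le C/\omega(|\theta|)$ for $0<|\theta|\le\pi$. Here and below, constants are independent of $n$.

\emph{Step 2: localization.}
For $0<s\le1$ put
\[
v_s(k)=s(1+s|k|)^{-\beta},\qquad\|X\|_s=\sup_{k\in\mathbb Z}\|\widehat X(k)\|/v_s(k).
\]
Since $\beta>1$, we have $v_s*v_s\le Cv_s$. Thus $\|XX'\|_s\le C\|X\|_s\|X'\|_s$, uniformly in $s$.

An \emph{$s$-bump} at $\theta_0$ is a smooth function supported within distance $2s$ of $\theta_0$ and satisfying $|\chi^{(l)}|\le C_ls^{-l}$ for all $l\ge0$. Integration by parts gives $\|\chi\|_s\le C$. We claim that
\begin{equation}\label{eq:local}
\|\chi\,(S-S(\theta_0))\|_s\le C\omega(s).
\end{equation}
For $j\le1/s$, the function $\chi(\theta)(e^{ij\theta}-e^{ij\theta_0})$ is $js$ times an $s$-bump. These frequencies contribute at most $C\sum_{j\le1/s}sj^{1-\beta}\le C\omega(s)$. The part $S^>$ of $S$ with frequencies $j>1/s$ satisfies $\|S^>\|_s+\|S^>(\theta_0)\|\le Cs^{\beta-1}\le C\omega(s)$. This proves \eqref{eq:local}.

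Now take $s=\ve|\theta_0|$. Let $\tilde\chi$ be a rescaled fixed bump equal to one within distance $s$ of $\theta_0$, and let $\chi$ be any $s$-bump supported there. The ratio $\omega(\ve|\theta_0|)/\omega(|\theta_0|)$ tends to zero with $\ve$, uniformly in $\theta_0$. So for a fixed small $\ve$, the series
\[
\chi\Tc=\chi\sum_{l\ge0}\big[\Tc(\theta_0)\,\tilde\chi\,(S-S(\theta_0))\big]^l\,\Tc(\theta_0)
\]
converges in $\|\cdot\|_s$, and $\|\chi\Tc\|_s\le C/\omega(|\theta_0|)$. For $|\theta_0|\ge1/n$ this gives
\begin{equation}\label{eq:piece}
\|\widehat{\chi\Tc}(n)\|\le\frac{C\,(n|\theta_0|)^{1-\beta}}{n\,\omega(1/n)} .
\end{equation}

\emph{Step 3: summation.}
Let $\chi_0$ be smooth, supported in $[-2,2]$ and equal to one on $[-1,1]$. Fix a large $K$. The function $1-\chi_0(n\theta/K)$ is a sum of bumps as above, with boundedly many at each dyadic size $|\theta_0|\asymp2^lK/n$, $l\ge0$. By \eqref{eq:piece}, it contributes $O(K^{1-\beta}a_n)$ to $T_n$.

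In the remaining part substitute $\theta=y/n$. By \eqref{eq:sing}, this part divided by $a_n$ converges to
\[
\frac P{2\pi c_1}\int\chi_0(y/K)\,e^{1-iy}(1-iy)^{-\alpha}\,dy .
\]
Now $(1-iy)^{-\alpha}$ is the characteristic function of the density $x^{\alpha-1}e^{-x}/\Gamma(\alpha)$ on $(0,\infty)$, which is continuous at $x=1$. By Fourier inversion, the expression tends to $P/(c_1\Gamma(\alpha))$ as $K\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:trans}: the case $t>t^H$}\label{sec:trans}

We first study functions supported in $V$. In this section and the next, $R_n$, $T_n$ and $R=R(1)$ act on functions supported in $Y'=Y\cap V$, a set which may be empty. They are then the operators of the hole $H\cup U$, so Lemma~\ref{lem:BV} applies.

For $t\ge t^H$ there are two possibilities. If $H$ is homoclinic, then $\beta>1$ by Lemma~\ref{lem:tH}. If not, the elementary set $V\setminus H$ misses a right neighborhood of $1/2$. Then for some $N$,
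\begin{equation}\label{eq:finite}
B\vf(0)=0\quad\text{and}\quad A^iB\vf=0\qquad\text{for all }\vf\in\Cc(V),\ i\ge N .
\end{equation}
In both cases $Z_1<\infty$.

\begin{lemma}\label{lem:rR}
If $t\ge t^H$ and $t>0$, then $r(R)\le1$. If $t>t^H$, then $r(R)<1$.
\end{lemma}

\begin{proof}
Suppose $r(R)>1$. Isolated eigenvalues of finite multiplicity persist under small perturbations, so $R(z)$ has an eigenvalue of modulus greater than one for some $z\in(0,1)$. By positivity, $|R(z)^k1_{Y'}|_\infty\to\infty$. But $\sum_kR(z)^k1_{Y'}\le\sum_nz^nL^n1$, which is bounded since $r(L)=1$. This proves the first claim.

For the second, choose $s\in(t^H,t)$ and note that $Z_k(t)\le2^{-(t-s)k}Z_k(s)$.
\end{proof}

The next proof is an operator form of the classical argument for defective renewal sequences \cite{CNW}: one long excursion takes up almost all of the time.

\begin{proposition}\label{prop:trans}
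Suppose $t\ge t^H$, $t>0$ and $r(R)<1$. Then $n^\beta L^n\psi\to\ell(\psi)h$ in $\Xc$ for all $\psi\in\Cc(V)$, with $\ell$ and $h$ as in \eqref{eq:explicit}. Moreover $w\le h\le Cx^{-t(1+\gamma)}$.
\end{proposition}

\begin{proof}
We have $Z_k\le C\sigma^k$ with $\sigma<1$. Work on $\Cc(Y')$ and put $\Gc=\sum_{k\ge0}R^k$.

Assume first that $H$ is homoclinic. By Lemma~\ref{lem:neutral}, $n^\beta R_n$ converges strongly to the operator $R_\infty\vf=B\vf(0)\,1_Yw$. Let $R_n^{*k}$ be the part of $T_n$ with $k$ factors. By Lemma~\ref{lem:conv}(a) and induction,
\[
n^\beta R_n^{*k}\longrightarrow\sum_{i=0}^{k-1}R^iR_\infty R^{k-1-i}\quad\text{strongly}.
\]
In each term of $R^{*k}_n$ some index is at least $n/k$, and this index is determined by the others. Therefore
\[
\|R_n^{*k}\|\le C(k/n)^\beta\sum_{i=0}^{k-1}Z_iZ_{k-1-i}\le Ck^{1+\beta}\sigma^kn^{-\beta},
\]
where $Z_0=1$. By dominated convergence, $n^\beta T_n\to\Gc R_\infty\Gc$ strongly.

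Evaluating the second identity of \eqref{eq:renewal} at $0$ gives
\[
\psi(0)+\sum_{j\ge0}Bu_j(0)=\lim_nL^n\psi(0)=\ell(\psi).
\]
The series on the left converges absolutely, and $\sum_j u_j=\Gc\sum_j1_YA^j\psi$. Apply Lemma~\ref{lem:conv}(a) to the two identities of \eqref{eq:renewal} in turn. We get $n^\beta u_n\to\ell(\psi)\,\Gc(1_Yw)$, and then
\[
n^\beta L^n\psi\longrightarrow\ell(\psi)\Big(w+\sum_{i\ge0}A^iB\,\Gc(1_Yw)\Big)\quad\text{in }\Xc .
\]

If $H$ is not homoclinic, then by \eqref{eq:finite} only finitely many $R_n$ are nonzero, so $T_n$ is exponentially small. Also $\ell(\psi)=\psi(0)$ on $\Cc(V)$. Lemma~\ref{lem:conv}(b) gives the same two limits, whatever the value of $\beta>0$.

Expanding $(A+B)^k$ shows that the function in brackets is $h$. Its bounds follow from Lemma~\ref{lem:neutral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
That $t^H<1$ is Lemma~\ref{lem:tH}(b). Decomposing according to the first entry into $V$ gives, for all $\psi\in\Cc$,
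\begin{equation}\label{eq:entry}
L^n\psi=1_UL_{H\cup V}^n\psi+\sum_{k=0}^nL^{n-k}s_k,\qquad s_k=1_VL_{H\cup V}^k\psi .
\end{equation}
For $t>t^H$, the sequence $L^k_{H\cup V}\psi$ is exponentially small by Lemma~\ref{lem:pressure}(b). So Lemma~\ref{lem:rR}, Proposition~\ref{prop:trans} and Lemma~\ref{lem:conv}(b) give $n^\beta L^n\psi\to\sum_k\ell(s_k)\,h$. Evaluating \eqref{eq:entry} at $0$ shows that $\sum_k\ell(s_k)=\ell(\psi)$. Part (1) follows.

Let $t=1$. Then $\int A^k\vf\,dm_1$ is the integral of $\vf$ over a set lying between $[0,\xi_0^k\delta)$ and $\xi_0^kI$. By Lemma~\ref{lem:neutral} it equals $\frac12(\gamma k)^{-1/\gamma}(\vf(0)+o(1))$, and its modulus is at most $C(k+1)^{-1/\gamma}|\vf|_\infty$.

We have just shown that $|u_j|_\infty=O(j^{-1-1/\gamma})$. Integrate the second identity of \eqref{eq:renewal}. The terms with $j>n/2$ contribute
\[
O\Big(n^{-1-1/\gamma}\sum_{1\le k\le n}k^{-1/\gamma}\Big)=o(n^{-1/\gamma}).
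\]
Dominated convergence in the other terms gives $\int L^n\psi\,dm_1\sim\frac12(\gamma n)^{-1/\gamma}\ell(\psi)$, and the left side is $\int_{\hI^{n-1}}\psi\,dm_1$. The conditioned densities are thus $O(1/n)$ on each $[\ve,1)$, which proves (2).
\end{proof}

\section{Proof of Theorem~\ref{thm:irr}: irreducible holes}\label{sec:irr}

We work under a weaker condition, which will also serve for general holes. Call $H$ \emph{reduced} (at $t$) if $L$ has spectral radius less than $\rho$ on $BV(W)$ for every forward invariant elementary set $W$ with $0\notin W$. If $H$ is reduced, then taking $W=\Oc(E')$ shows that
\begin{equation}\label{eq:reduced}
\rho^{-n}L^n1_{E'}\ \text{ is exponentially small whenever $E'$ is elementary and }E'\cap D=\emptyset .
\end{equation}

\begin{lemma}\label{lem:simple}
Let $H$ be reduced. Let $(M,E)$ be either $(\rho^{-1}L,V)$ with $\rho>1$, or $(R,Y')$ with $\rho=1$ and $t>0$. Suppose that $M$ has spectral radius one on $BV(E)$.
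\begin{enumerate}
\item[(a)] The set $E$ meets $D$, and $1$ is an algebraically simple eigenvalue. Its projector is $\nu(\cdot)h_0$, where $\inf_Eh_0>0$ and $\nu$ is a positive functional, strictly positive on admissible functions in $\Cc(E)$.
\item[(b)] If $\vf\in BV(E)$, $|\vf|\le M|\vf|$ and $s=\sup_E|\vf|/h_0$, then $|\vf|=sh_0$ on $D\cap E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $M$ is quasi-compact by Lemma~\ref{lem:BV}. Every admissible $\vf\in\Cc(E)$ satisfies
\begin{equation}\label{eq:spreadM}
\sum_{k\le N}M^k\vf\ge c1_E
\end{equation}
for some $N$ and $c>0$. This follows from \eqref{eq:spread}, using $\sum_{k\le N}R^k\ge\sum_{n\le N}T_n$ in the second case.

Let $h_0\ge0$ be any nonzero fixed vector, and take $E'$ from Lemma~\ref{lem:positive}. If $E'\cap D=\emptyset$, then $|M^k1_{E'}|_\infty\to0$ by \eqref{eq:reduced}; in the second case use $R^k1_{E'}\le\sum_{n\ge k}L^n1_{E'}$. This contradicts the choice of $E'$. So $h_0$ is admissible, and $\inf_Eh_0>0$ by \eqref{eq:spreadM}.

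If $\vf$ is a real fixed vector, then $\vf-(\inf_E\vf/h_0)h_0$ is a nonnegative fixed vector with infimum zero on $E$. By the previous paragraph it vanishes. The powers of $M$ are bounded in the supremum norm, so there is no Jordan block. The projector is $\lim_{z\downarrow1}(z-1)(z-M)^{-1}$, which is positive. Thus $\nu$ extends to $\Cc(E)$, and \eqref{eq:spreadM} gives the strict positivity in (a).

For (b), the function $\chi=sh_0-|\vf|$ satisfies $0\le M\chi\le\chi$. If it were admissible, \eqref{eq:spreadM} would give $\inf_E\chi>0$, contrary to the definition of $s$.
\end{proof}

\begin{proposition}\label{prop:core}
Let $t\ge t^H$, $t>0$, and let $H$ be reduced. There are a scale $a_n$, a function $h\ge0$ in $\Xc$ which is bounded away from zero near $0$, and a positive functional $\ell$, strictly positive on admissible functions, such that
\[
L^n\psi/a_n\to\ell(\psi)h\quad\text{in $\Xc$ for all }\psi\in\Cc(V).
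\]
If $r(R)=1$, then $\beta>1$ and $a_n$ is given by \eqref{eq:an}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rR} and Proposition~\ref{prop:trans}, we may assume $r(R)=1$. Then $Y'$ meets $D$ by Lemma~\ref{lem:simple}. Hence $H$ is homoclinic and $\beta>1$. We check the hypotheses of Proposition~\ref{prop:renewal} on $BV(Y')$. The norm bound is Lemma~\ref{lem:BV}(b), and (R2) is Lemma~\ref{lem:simple}(a).

For (R3), we have $r_n=\nu(R_nh_0)\ge0$ and $n^\beta r_n\to2^{-t}h_0(1/2)\,\nu(1_Yw)$. This limit is positive because $w(x_*)>0$ at the point $x_*\in D$ of \eqref{eq:xstar}.

For (R1), since $\ress(R(z))<1$, it suffices to show that $R(z)\vf=\vf\ne0$ forces $z=1$. From $|\vf|\le|z|R|\vf|$ we get $|z|=1$ and, by Lemma~\ref{lem:simple}(b), $|\vf(x_*)|=sh_0(x_*)>0$. So equality holds throughout in
\[
|R(z)\vf(x_*)|\le R|\vf|(x_*)\le sRh_0(x_*).
\]
The points $y_n=\xi_1\xi_0^{n-1}x_*$ decrease to $1/2$. For large $n$ they lie in $Y'$ and carry positive weight in this sum. Therefore
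\[
z^n\,\frac{\vf(y_n)}{h_0(y_n)}=\frac{\vf(x_*)}{h_0(x_*)}\ne0\qquad\text{for all large }n.
\]
By right-continuity at $1/2$, the sequence $z^n$ converges. Thus $z=1$.

Proposition~\ref{prop:renewal} gives $T_n/a_n\to c\,\nu(\cdot)h_0$ on $BV(Y')$. By positivity and density, the same holds strongly on $\Cc(Y')$. As $\kappa(a)>-1>-\beta$, two applications of Lemma~\ref{lem:conv}(b) to \eqref{eq:renewal} give the required limit, with
\[
\ell(\psi)=c\,\nu\Big(\sum_{j\ge0}1_YA^j\psi\Big),\qquad h=\sum_{i\ge0}A^iBh_0 .
\]
Here $h\ge Bh_0$, which is bounded below near $0$. The limit shows that $\ell\circ L=\ell$, and clearly $\ell(1_V)>0$. So \eqref{eq:spread} gives $\ell(\psi)>0$ for admissible $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
The bound on $t^H$ is Lemma~\ref{lem:tH}(c). Let $W$ be a forward invariant elementary set with $0\notin W$. A surviving homoclinic orbit lies in $V$ and misses $W$. So $H\cup U$ and $H\cup W$ are homoclinic holes. By Lemma~\ref{lem:tH}(c), their survivor sets carry positive entropy and are uncountable. By irreducibility, the survivor sets of $H\cup V$ and $H\cup W^c$ are at most countable.

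Lemma~\ref{lem:pressure}(c) now shows, for every $t\in[0,t^H]$, that $H$ is reduced and $r(L_{H\cup V})<\rho$. By the triangular form, $r(L_{H\cup U})=\rho$ for these $t$. In particular $t^{H\cup U}=t^H$.

Let $t<t^H$, and suppose $L\vf=\zeta\rho\vf$ with $|\zeta|=1$ and $0\ne\vf\in BV(V)$. By Lemma~\ref{lem:simple}(b), $|\vf(0)|=sh_0(0)>0$, and equality holds in $|L\vf(0)|\le L|\vf|(0)$. One of the two terms of $L\vf(0)$ is $\vf(0)$ itself, so $\zeta=1$. Together with Lemma~\ref{lem:simple}(a) and $r(L_{H\cup V})<\rho$, this gives a spectral gap on $BV$. The convergence $\rho^{-n}L^n\psi\to\ell(\psi)h_0$ extends to $\Cc$ by positivity. The functional $\ell$ is strictly positive on admissible functions by \eqref{eq:spread}.

Let $t=t^H$. Lemma~\ref{lem:tH}(a), applied to $H\cup U$, excludes $r(R)<1$. So Proposition~\ref{prop:core} holds with $a_n$ as in \eqref{eq:an}. As $r(L_{H\cup V})<1$, the limit extends to all $\psi\in\Cc$ by \eqref{eq:entry} and Lemma~\ref{lem:conv}(b), with functional $\sum_k\ell(s_k)$. If $\psi$ is admissible, then so is some $s_k$.
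\end{proof}

\section{The reducible cases}\label{sec:all}

\subsection{Proof of Theorem~\ref{thm:all}}

Call a sequence \emph{regular} if it is $\approx a_nh_n$ for some scale $a_n$ and some periodic sequence $h_n$ which is not identically zero. We call $(h_n)$ its \emph{profile}. A finite sum of nonnegative regular sequences is regular, on the largest of their scales.

It suffices to show that $\rho^{-n}L^n\psi$ is regular in $\Xc$. Indeed, the profile then satisfies $Lh_n=\rho h_{n+1}$. By periodicity, none of the functions $1_{H^c}h_n$ vanishes identically. The theorem follows with $C_r=|1_{H^c}h_r|_1$ and $g_r=1_{H^c}h_r/C_r$.

For $t<t^H$, regularity follows from \eqref{eq:quasi}. The sequence is not exponentially small, by Lemma~\ref{lem:BV} and $\inf\psi>0$. From now on $t=t^H>0$, so $\rho=1$. We first enlarge the hole without changing $L^n\psi$ near $0$. We then find the asymptotics near $0$, and finally propagate them to the whole interval.

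\medskip\noindent
\emph{Step 1: there is a forward invariant elementary set $W$, with $0\notin W$, such that $H\cup W$ is reduced.}

Put $W_0=\emptyset$ and $H_i=H\cup W_i$. Suppose $H_i$ is not reduced. Then there is an elementary set $W'$ with $0\notin W'$, forward invariant for $H_i$, such that $L_{H_i}$ has spectral radius one on $BV(W')$. Put $W_{i+1}=W_i\cup W'$, which is forward invariant for $H$. We show that this procedure stops.

Suppose first that $H$ is homoclinic, so $\beta>1$. By Lemma~\ref{lem:BV}(b), the eigenvalue $1$ of $R_{H_i}(1)$ on $BV(Y)$ has finite algebraic multiplicity. By Lemma~\ref{lem:positive}, $L_{H_i}$ fixes a nonzero $\vf\in BV(W')$. Use \eqref{eq:renewal} for the hole $H_i$. Since $\vf$ vanishes near $0$, we have $A^n\vf=0$ for large $n$, and so $\vf=\sum_kA^kB\vf$. Thus $1_Y\vf$ is a nonzero fixed vector of $R_{H_i}(1)$ in the invariant subspace $BV(Y\cap W')$. The complementary block has the same nonzero spectrum as $R_{H_{i+1}}(1)$. So the multiplicity drops at each step.

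Suppose next that $H$ is not homoclinic. Fix $\delta$ so small that $[0,\delta)$ misses both $H$ and $f((V\cap Y)\setminus H)$. A surviving orbit starting in $(0,\delta)$ leaves this interval and never returns. By Poincar\'e recurrence, non-atomic invariant measures with $\mu(H)=0$ give no mass to $[0,\delta)$. Apply Lemma~\ref{lem:pressure} to $G=H_i\cup(W')^c$, and then to $G\cup[0,\delta)$. It shows that $L_{H_i\cup[0,\delta)}$ still has spectral radius one on $BV(W')$, and hence has eigenvalue $1$ there. So the multiplicity of $1$ for $L_{H_i\cup[0,\delta)}$, which is finite by Lemma~\ref{lem:BV}(a), drops at each step.

\medskip\noindent
\emph{Step 2: for some $\ve>0$, the sequence $1_{(0,\ve)}L^n\psi$ is regular in $\Xc$, and the sum of its profile over a period is bounded away from zero on $(0,\ve)$.}

Since $W$ is forward invariant, $L^n\psi=L_{H\cup W}^n\psi$ outside $W$, and so near $0$. In this step only, we may therefore replace $H$ by $H\cup W$, and define $V$ and $D$ accordingly. Proposition~\ref{prop:core} applies; let $a_n,\ell,h$ be as given there. By \eqref{eq:entry},
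\[
1_VL^n\psi=\sum_{k=0}^nL^{n-k}s_k,\qquad s_k=1_VM^k\psi,\qquad M=L_{H\cup V}.
\]
If $r(M)<1$, Lemma~\ref{lem:conv}(b) gives the constant profile $\sum_k\ell(s_k)\,h$, and $\ell(s_0)>0$.

Otherwise $r(M)=1$. By \eqref{eq:quasi}, $M^k\psi\approx k^m\vf_k$ for some $m\ge0$ and some nonzero profile $\vf_k\ge0$. Its sum $\bar\vf$ over a period is fixed by $M$. Since $M\le L$, Lemma~\ref{lem:positive} and \eqref{eq:reduced} show that $\bar\vf$ is positive at some point of $D$. Following the orbit of this point until it first enters $V$, we see that $1_V\bar\vf$ is admissible.

If $a_n$ is not summable, Lemma~\ref{lem:conv}(c) gives as profile a positive multiple of $\ell(1_V\bar\vf)h$. If $a_n$ is summable, Lemma~\ref{lem:conv}(b) gives the profile $\sum_iL^i(1_V\vf_{n-i})$. Its sum over a period is $\sum_iL^i(1_V\bar\vf)$, which is at least $c1_V$ by \eqref{eq:spread}.

\medskip\noindent
\emph{Step 3: propagation.}

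Return to the original hole. Choose $\delta>0$ so that $f(\delta)<\min(\ve,1/2)$ and $[0,f(\delta))\cap H=\emptyset$. Put
\[
J=[\delta,f(\delta)),\qquad X_i=1_{[\delta,1)}L_{H\cup[0,\delta)}^i,\qquad y_j=1_JAL^j\psi .
\]
Decomposing according to the last exit from $[0,\delta)$ gives
\begin{equation}\label{eq:exit}
L^n\psi=1_{[0,\delta)}L^n\psi+X_n\psi+\sum_{i+j=n-1}X_iy_j .
\end{equation}
The first term is regular by Step 2. Since $r(L_{H\cup[0,\delta)})\le1$, Lemma~\ref{lem:periodic} shows that the second is regular or exponentially small.

For the third term, Step 2 gives $y_j\approx a'_jg_j$ in $\Cc(J)$ for some scale $a'$, where the sum of $g_j$ over a period is at least $c1_J$. Also $y_0\ge c1_J$. By positivity, the norm of $X_i:\Cc(J)\to\Cc$ equals $|X_i1_J|_\infty$. If this is exponentially small, Lemma~\ref{lem:conv}(b) gives the profile $\sum_iX_ig_{n-i}\ge g_n$, up to a shift of the index. This profile is nonzero.

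Otherwise $X_i1_J$ is regular on a scale $i^m$, $m\ge0$, by \eqref{eq:quasi}. For $\vf\in BV(J)$, the expansion of $X_i\vf$ given by \eqref{eq:quasi} then has no terms of higher degree. By density, $X_i\approx i^m\Xi_i$ on $\Cc(J)$, where the operators $\Xi_i$ are positive and $\sum_r\Xi_r1_J\ne0$. Lemma~\ref{lem:conv} gives the profile $\sum_j\Xi_{n-j}y_j$ if $a'$ is summable, and $C\sum_r\Xi_{n-r}g_r$ if it is not. In both cases the sum over a period is at least $c\sum_r\Xi_r1_J$.

So the third term of \eqref{eq:exit} is regular. All three terms are nonnegative, and hence $L^n\psi$ is regular. \qed

\subsection{Proof of Proposition~\ref{prop:ex}}

Consider all concatenations of the blocks $11000$ and $11010$. For $j\in\mathbb Z/5\mathbb Z$, let $K_j$ be the union of the cylinders of length seven which are read from position $j$ of a block in such a concatenation. Positions are numbered from $0$, so $K_0\subset Y$. Let
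\[
K=\bigcup_jK_j,\qquad N=\xi_0^7I,\qquad H=I\setminus(K\cup N).
\]
Any six consecutive letters of a concatenation contain the word $11$ exactly once, and this occurrence marks the start of a block. So the sets $K_j$ and $N$ are pairwise disjoint, and
\[
f(K_j)\subset K_{j+1}\cup H,\qquad f(N)\subset N\cup H .
\]
All concatenations survive, so the survivor set has positive entropy and $t^H>0$.

Let $t\in[0,t^H]$. Then $2^t\rho>1$. On $K_{n+1}$ we have $L^{n+1}1=L^n(L1_{K_0})$, and $L1_{K_0}\le2^{-t}$ everywhere. Thus
\begin{equation}\label{eq:drop}
L^{n+1}1\le2^{-t}L^n1\quad\text{on }K_{n+1}.
\end{equation}

By the previous proof, $\rho^{-n}L^n1\approx a_nh_n$ with a nonzero profile. Every ergodic measure on the survivor set other than $\delta_0$ lives on $K$. So Lemma~\ref{lem:pressure} gives $r(L_{H\cup N})=\rho$ for $t<t^H$, and also for $t=t^H$ by continuity of the supremum of the free energies. Submultiplicativity then yields
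\[
\rho^{n+1}\le|L_{H\cup N}^{n+1}1|_\infty\le2|1_KL^n1|_\infty,
\]
so $a_n$ is bounded below. On the other hand, $\rho^{-n}1_NL^n1=\rho^{-n}1_NA^n1\to0$ in $\Xc$. Hence $h_n=0$ on $N\setminus\{0\}$.

Suppose the conditioned densities converged to $g$. Then $1_{H^c}h_n=C_ng$ with $C_n>0$ periodic, and $g$ is a probability density supported in $K$. The relation $Lh_n=\rho h_{n+1}$ makes $C_{n+1}/C_n$ constant, and so equal to one. Passing to the limit in \eqref{eq:drop} along each residue class modulo $5$ gives $\rho g\le2^{-t}g$ on every $K_j$. Therefore $g=0$, a contradiction. \qed

\end{document}
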